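\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\tB}{\tilde B}
\newcommand{\hy}{\hat y}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\begin{document}
\begin{abstract}
Williams and Yan showed that a choice of signs on a seed which is balanced at every mutable vertex determines a cell of the real cluster variety, and that this cell is an open ball with a finite membership test. We remove the balancing condition. To arbitrary signs on an arbitrary seed we attach a cell with a finite membership test, and we show that it is homotopy equivalent to an explicit aspherical cube complex. In full rank its universal cover is an open ball, and the cell itself is a ball exactly when a certain sign-flipping game is finite. For acyclic seeds, the cells are the connected components of the locus where the frozen variables are nonzero. In full rank modulo $2$ we classify the seeds all of whose cells are balls. The list includes every Dynkin diagram and the trees $E_m$ for all $m$. Prescribing arbitrary signs for \emph{all} cluster variables behaves differently. For quivers of full rank modulo $2$, finite tests always exist if and only if the type is finite. With general coefficients, the resulting regions satisfy Mn\"ev universality already in finite type.
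\end{abstract}
\title{Unbalanced seeds and their cells in real cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The totally positive $n\times n$ matrices form an open ball, and $n^2$ well-chosen minors suffice to recognize them. The cluster algebras of Fomin and Zelevinsky~\cite{FZ1} explain both facts. Exchange relations involve no subtraction, so the positivity of one cluster forces the positivity of all the others. The same mechanism works with other signs, provided that the two monomials in each exchange relation have the same sign. Such \emph{balanced} choices of signs, called \emph{signed seeds}, first arose in the study of the amplituhedron~\cite{ELPSTW}. Williams and Yan~\cite[Theorem 4.13]{WY} proved that the \emph{signed cell} of a signed seed is an open ball, and that the signs of any one cluster decide membership in it.

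Balanced signs are rare. If a seed has $s$ variables, of which $r$ are mutable, and its exchange matrix has full rank modulo $2$, then only $2^{s-r}$ of the $2^s$ sign vectors are balanced. In this paper we ask what becomes of the theorem of Williams and Yan for the others. When the signs are unbalanced at $k$, a real point can cross the hypersurface $x_k=0$ into a neighboring orthant. The natural cell is therefore obtained by gluing together all the orthants that can be reached by such \emph{flips}.

Our main result, Theorem~\ref{thm:main}, describes this cell for every seed and every sign vector. The cell has a finite membership test which is compatible with mutation, and it is homotopy equivalent to an aspherical subcomplex of the cube $[-1,1]^s$. Under a rank condition, its universal cover is an open ball, and the cell is an open ball if and only if there are finitely many reduced sequences of flips. The theorem of Williams and Yan is the case in which no flip is possible, and there the rank condition is vacuous.

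In Section~\ref{sec:class} we determine the seeds, of full rank modulo $2$, for which every cell is a ball (Theorem~\ref{thm:class}). We deduce that for a cluster variety of finite type and full rank, \emph{every} connected component of the real locus where the frozen variables are nonzero is an open ball (Corollary~\ref{cor:finite}). The same holds for the quivers $E_m$ with $m\ge 9$, which have infinite type.

One could instead drop the balancing condition by prescribing an arbitrary sign for every cluster variable. The last two sections show that the theorem of Williams and Yan does not extend to these \emph{sign regions}. For a quiver of full rank modulo $2$, every nonempty sign region has a finite test if and only if the cluster algebra has finite type (Theorem~\ref{thm:quiver}). Moreover, with suitable coefficients, sign regions of type $D_4\times\dots\times D_4$ have the homotopy types of all finite simplicial complexes (Theorem~\ref{thm:univ}). We do not decide whether sign regions are balls when the type is finite and the rank is full; see Question~\ref{q:open}.

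Flips are the transvections which were used to \emph{count} connected components by Shapiro, Shapiro, Vainshtein and Zelevinsky~\cite{SSVZ,Zel} for double Bruhat cells, and by Gekhtman, Shapiro and Vainshtein~\cite{GSV} for cluster manifolds. Parts (1) and (2) of Theorem~\ref{thm:main} follow their method, and our contribution is the topology of the cells. Alves and Saldanha~\cite{AS} studied the homotopy types of intersections of real Bruhat cells in type $A$. For acyclic seeds, the stratification that we use is that of Lam and Speyer~\cite{LS}. The closest work to ours is by Liu and Liu~\cite{LL}, who use this stratification to compute the integral cohomology of smooth real acyclic cluster varieties, and who prove vanishing theorems for paths and Dynkin diagrams. Sign patterns in finite type were studied by Arkani-Hamed, He and Lam~\cite{AHL} and by Makhlin~\cite{Mak}.

\section{Cluster varieties and their real points}\label{sec:cluster}

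We use the conventions of~\cite[Section 2]{WY}. A seed $\Sigma$ consists of an extended cluster $(x_1,\dots,x_s)$ and an $s\times r$ integer matrix $\tB=(b_{ik})$, where $d_jb_{jk}=-d_kb_{kj}$ for $j,k\in[r]$ and some positive integers $d_j$. The indices in $[r]$ are mutable and the others are frozen. We write the exchange relation as
\[
x_kx_k'=P_k:=M_k^++M_k^-,\qquad M_k^\pm:=\prod_{\pm b_{ik}>0}x_i^{|b_{ik}|},
\]
and put $\hy_k:=M_k^+/M_k^-$. By~\cite[Proposition 3.9]{FZ4}, mutation at $k$ acts on these ratios by
\begin{equation}\label{eq:y}
\hy_k'=\hy_k^{-1},\qquad \hy_j'=\hy_j\,\hy_k^{\max(b_{kj},0)}(1+\hy_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
We say that $\tB$ has \emph{full rank} if it has rank $r$. Mutation multiplies $\tB$ on both sides by invertible integer matrices~\cite[proof of Lemma 3.2]{BFZ}. It therefore preserves full rank, and also the stronger property of having full rank modulo $2$. Principal coefficients have full rank modulo $2$.

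Let $\Xcal$ be the set of all cluster variables, including the frozen ones, and let $\A=\R[\Xcal]$. The real cluster variety $V(\R)$ is the set of $\R$-algebra homomorphisms $\A\to\R$, with the coarsest topology in which all cluster variables are continuous. We do not need $\A$ to be finitely generated. Let $V^\times\subseteq V(\R)$ be the locus where the frozen variables are nonzero.

\begin{definition}
Let $\Gamma$ be the graph on $[r]$ in which $j$ and $k$ are \emph{neighbors} when $b_{jk}\neq0$. For an independent set $I$ of $\Gamma$, put
\[
U_I:=\{v\in V(\R)\mid x_i(v)\ne0\text{ for all }i\in[s]\setminus I\}.
\]
Let $V_\Sigma$ be the union of the sets $U_I$. This is the open subset of $V^\times$ where no two neighboring variables vanish together.
\end{definition}

The next two lemmas are standard in the theory of cluster localization~\cite{Mul,LS}. We include their short proofs.

\begin{lemma}\label{lem:chart}
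The functions $x_1,\dots,x_s$ and $x_k'$, $k\in I$, identify $U_I$ with the subset of $(\R^*)^{[s]\setminus I}\times\R^I\times\R^I$ defined by $x_kx_k'=P_k$ for $k\in I$.
\end{lemma}

\begin{proof}
Let $L=\R[x_i^{\pm1}:i\notin I]$. Since $I$ is independent, $P_k\in L$ for $k\in I$, and the mutations at the elements of $I$ commute. By the Laurent phenomenon, any $f\in\A$ has the form $\sum_{a\in\Z^I}c_ax^a$ with $c_a\in L$. Fix $a$ and mutate at all $k$ with $a_k<0$. Since $f$ is Laurent in the new seed, $c_a$ is divisible in $L$ by $\prod_{a_k<0}P_k^{-a_k}$. Hence $\A[x_i^{-1}:i\notin I]=L[x_k,x_k':k\in I]$. The monomials divisible by no product $x_kx_k'$ are linearly independent over $L$, so the exchange relations generate all relations.
\end{proof}

Orient an edge of $\Gamma$ from $j$ to $k$ when $b_{jk}>0$. A subset of $[r]$ is \emph{acyclic} if it contains no oriented cycle, and $\Sigma$ is acyclic if $[r]$ is.

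\begin{lemma}\label{lem:acyclic}
Let $J\subseteq[r]$ be acyclic, and let $\Sigma^J$ be obtained from $\Sigma$ by freezing the indices outside $J$. Then $\{v\in V(\R)\mid x_i(v)\ne0\text{ for }i\notin J\}$ is homeomorphic to $V_{\Sigma^J}$. If $\Sigma$ is acyclic, then $V_\Sigma=V^\times$.
\end{lemma}

\begin{proof}
Take $v$ in this set and let $Z=\{j\mid x_j(v)=0\}$. If $Z$ is not independent, then some $k\in Z$ has an incoming edge from $Z$ and no outgoing edge to $Z$. Exactly one of $M_k^\pm$ then vanishes at $v$, contradicting $x_k(v)x_k'(v)=0$. So our set is the union of the $U_I$ with $I\subseteq J$ independent. By Lemma~\ref{lem:chart}, these charts are the same for $\Sigma$ and $\Sigma^J$.
\end{proof}

\section{Sign vectors and their cells}\label{sec:cells}

\subsection{Flips, cubes and cells}
Each \emph{sign vector} $\epsilon\in\{-1,1\}^s$ defines an orthant $O_\epsilon=\{v\in V(\R)\mid\epsilon_ix_i(v)>0\text{ for all }i\}\cong\R^s$.

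\begin{definition}[Flips]
An index $k\in[r]$ is \emph{balanced} for $\epsilon$ if $\prod_i\epsilon_i^{b_{ik}}=1$, and \emph{unbalanced} otherwise. A \emph{flip} changes the sign of $\epsilon_k$ at an unbalanced index $k$. The index $k$ remains unbalanced, so flips are reversible. They partition the sign vectors into \emph{flip classes}.

A word $k_1\cdots k_n$ in the alphabet $[r]$ is \emph{legal} for $\epsilon$ if, starting from $\epsilon$, one can flip $k_1,\dots,k_n$ in this order. A word is \emph{reduced} if any two occurrences of a letter $k$ have a neighbor of $k$ between them.
\end{definition}

\begin{definition}[The cube complex]
A vector $\tau\in\{-1,0,1\}^s$ is a \emph{face} if $I(\tau):=\{i\mid\tau_i=0\}$ is an independent subset of $[r]$ and
\[
\prod_{i:\,b_{ik}\ne0}\tau_i^{b_{ik}}=-1\qquad\text{for all }k\in I(\tau).
\]
Its \emph{cube} is $\square_\tau:=\{\xi\in[-1,1]^s\mid \xi_i=\tau_i\text{ for }i\notin I(\tau)\}$. Every face of $\square_\tau$ is again such a cube, and the vertices of $\square_\tau$ lie in one flip class. Let $K(\Sigma,\epsilon)$ be the union of the cubes whose vertices lie in the flip class of $\epsilon$. We call the corresponding vectors $\tau$ the \emph{faces of} $K(\Sigma,\epsilon)$.
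\end{definition}

\begin{definition}[Cells]
The \emph{cell} $C(\Sigma,\epsilon)$ is the connected component of $V_\Sigma$ containing $O_\epsilon$.
\end{definition}

By Lemma~\ref{lem:acyclic}, the cells of an acyclic seed are connected components of $V^\times$. The proof below shows that every component occurs.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any seed and $\epsilon$ any sign vector. Write $C=C(\Sigma,\epsilon)$ and $K=K(\Sigma,\epsilon)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A point $v\in V(\R)$ lies in $C$ if and only if $(\sgn x_1(v),\dots,\sgn x_s(v))$ is a face of $K$.
\item Let $\Sigma'=\mu_k(\Sigma)$, and obtain $\epsilon'$ from $\epsilon$ by multiplying $\epsilon_k$ by $\prod_{b_{ik}>0}\epsilon_i^{b_{ik}}$. A point at which $x_1,\dots,x_s,x_k'$ are nonzero lies in $C$ if and only if it lies in $C(\Sigma',\epsilon')$.
\item The cell $C$ is homotopy equivalent to $K$, and its universal cover is contractible.
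\item If finitely many reduced words are legal for $\epsilon$, then $C$ is contractible. Otherwise $\pi_1(C)$ is infinite.
\item Suppose that for each face $\tau$ of $K$, the columns of $\tB$ indexed by $I(\tau)$ are linearly independent, as is the case when $\tB$ has full rank. Then the universal cover of $C$ is homeomorphic to $\R^s$. In particular, $C$ is an open ball if and only if finitely many reduced words are legal for $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
A signed seed is a sign vector with no unbalanced index. In that case $K$ is a point, the hypothesis of (5) is vacuous, and $C=O_\epsilon$ is a ball. No $x_k'$ vanishes on $O_\epsilon$, so (2) shows that $\epsilon'$ is a signed seed with the same cell. This is~\cite[Theorem 4.13]{WY}.
\end{remark}

\begin{example}
For $\tB=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the vector $(+,+)$ is a signed seed. The other three vectors form a path $(+,-),(-,-),(-,+)$, so $V(\R)$ consists of two open discs. For the Kronecker quiver with principal coefficients, give both frozen variables the sign $-1$. Then $1212\cdots$ is legal, $K$ is the boundary of a square, and $C$ is homotopy equivalent to a circle.
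\end{example}

\subsection{Three lemmas}
We prepare for the proof with a local model of $C$, a model of the universal cover of $K$, and a way to enlarge a ball. For a face $\tau$, put
\begin{align*}
S_\tau&:=\{v\in V(\R)\mid \sgn x_i(v)=\tau_i\text{ for all }i\},\\
\St(\tau)&:=\{v\in V(\R)\mid \sgn x_i(v)=\tau_i\text{ for all }i\notin I(\tau)\}.
\end{align*}
The \emph{star} $\St(\tau)$ is open in $V_\Sigma$, and it is the disjoint union of the $S_{\tau'}$ with $\square_{\tau'}\subseteq\square_\tau$.

\begin{lemma}\label{lem:star}
Every star $\St(\tau)$ is contractible. If the columns of $\tB$ indexed by $I=I(\tau)$ are linearly independent, then $\St(\tau)$ is diffeomorphic to $\R^s$, by a system of coordinates which includes the $x_k$ with $k\in I$.
\end{lemma}

\begin{proof}
Let $u_i=\log|x_i|$ for $i\notin I$, and let $\ell_k(u)=\sum_{i\notin I}b_{ik}u_i$ for $k\in I$. On the star we have
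\[
P_k=M_k^-\,(1-e^{\ell_k(u)})=g_k(u)\,\ell_k(u),
\]
where $g_k$ is smooth and nowhere zero. Put $z_k=x_k'/g_k(u)$. Lemma~\ref{lem:chart} gives
\[
\St(\tau)\cong\{(u,x,z)\in\R^{[s]\setminus I}\times\R^I\times\R^I\mid x_kz_k=\ell_k(u)\text{ for }k\in I\}.
\]
This set is contracted by $(u,x,z)\mapsto(t^2u,tx,tz)$. If the forms $\ell_k$ are independent, complete them to a basis of linear forms in $u$. The added forms, together with the $x_k$ and $z_k$, are global coordinates.
\end{proof}

An \emph{elementary collapse} of a cube complex removes the relative interiors of a cube $c$ and a facet $c'$ of $c$, where $c$ is the only cube properly containing $c'$. The complex in the next lemma is a subcomplex of the Davis complex of a right-angled Coxeter group~\cite{Dav}.

\begin{lemma}\label{lem:cover}
The universal cover $\tilde K$ of $K$ is an increasing union of finite subcomplexes $L_0\subseteq L_1\subseteq\cdots$, where $L_0$ is a point and $L_n$ collapses to $L_{n-1}$. It is finite if and only if finitely many reduced words are legal for $\epsilon$.
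\end{lemma}

\begin{proof}
Let $W$ be generated by involutions $s_1,\dots,s_r$, with the relations that $s_j$ and $s_k$ commute when $j$ and $k$ are not neighbors. We use the following facts~\cite[Chapters 3 and 4]{Dav}. Any word can be brought to minimal length by commutations and deletions of factors $kk$, and two minimal words for one element differ by commutations. Thus the minimal words are our reduced words. The right descent set $\Des(w)$ is independent. For independent $I$, each coset $wW_I$ has a unique longest element, which is its only element whose descent set contains $I$.

Let $D\subseteq W$ be the set of elements having a legal word. Commutations and deletions of $kk$ preserve legality, so every reduced word of an element of $D$ is legal. Hence $D$ is finite exactly when there are finitely many legal reduced words. Write $\epsilon w$ for the sign vector reached by $w\in D$.

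Define $\tilde K$ to have vertex set $D$, with a cube on the coset $wW_I$ whenever $w\in D$ and $I$ is an independent set of indices unbalanced for $\epsilon w$. The map $w\mapsto\epsilon w$ takes the cubes at $w$ bijectively to the cubes at $\epsilon w$, preserving inclusions. So it defines a connected covering $\tilde K\to K$.

List $D=\{w_0,w_1,\dots\}$ in order of weakly increasing length, and let $L_n$ consist of the cubes with vertices among $w_0,\dots,w_n$. Every descent of $w_n$ is the last letter of a legal word, so it is unbalanced for $\epsilon w_n$. The cubes of $L_n$ which are not in $L_{n-1}$ are therefore the $w_nW_I$ with $I\subseteq\Des(w_n)$. Fix $k\in\Des(w_n)$, and remove these cubes in pairs $(I\cup\{k\},I)$ with $k\notin I$, in order of decreasing $|I|$. Each step is an elementary collapse. In particular $\tilde K$ is contractible, so it is the universal cover.
\end{proof}

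We will use Brown's theorem~\cite{Bro}: an increasing union of a sequence of open subsets homeomorphic to $\R^s$ is homeomorphic to $\R^s$.

\begin{lemma}\label{lem:engulf}
Let $N$ be a smooth $s$-manifold, and let $U\subseteq N$ be an open subset identified with $\R\times\R^a\times\R^b$ by smooth coordinates $(t,p,q)$. Suppose that $H=\{t\ge0,\ q=0\}\subseteq U$ is closed in $N$. If $N\setminus H$ is homeomorphic to $\R^s$, then so is $N$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi\ge0$ on $N$ which is positive on $H$ and whose support lies in $U$. Extend $\chi\,\partial/\partial t$ by zero to $N$. After multiplying $\chi$ by a positive function, this vector field is bounded in a complete Riemannian metric, so it has a global flow $\phi$. The flow moves points of $U$ in the direction of increasing $t$. Thus $\phi_1(H)\subseteq H$, and every point of $H$ leaves $H$ in finite negative time. Hence $N$ is the increasing union of the open balls $\phi_n(N\setminus H)$, and Brown's theorem applies.
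\end{proof}

\subsection{The topology of a cell}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $v\in V_\Sigma$ and $x_k(v)=0$, then $\hy_k(v)=-1$. So the vector of signs of $v$ is a face, and $V_\Sigma$ is the disjoint union of the sets $S_\tau$. The union of the $S_\tau$ over the faces of $K$ equals the union of the corresponding stars. It is therefore open, and it is connected because $K$ and the stars are connected. Different flip classes give disjoint unions, so these unions are the components of $V_\Sigma$.

(2) Let $T$ be the set where $x_1,\dots,x_s,x_k'$ are nonzero, and let $\eta$ be a sign vector for $\Sigma$. The $\Sigma'$-signs of two points of $T\cap O_\eta$ can differ only in position $k$, and only if $k$ is unbalanced. So they lie in a single flip class for $\Sigma'$. This class contains both vectors $\eta^\pm$ obtained by multiplying $\eta_k$ by the sign of $M_k^\pm$ on $O_\eta$. Indeed, unless both monomials equal $1$, either one can be made the larger in absolute value.

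We claim that this class does not change when $\eta$ is flipped at $j$. If $j=k$, then $\eta^+$ is flipped at $k$. If $j\ne k$, choose a monomial $M_k^\pm$ which does not involve $x_j$. Then $\eta^\pm$ changes only in position $j$. By~\eqref{eq:y} we have $\hy_j'=\hy_j(P_k/M_k^\pm)^{-b_{kj}}$, so $j$ is unbalanced for $\eta^\pm$. This proves the claim. Since $\epsilon'=\epsilon^+$, we get $T\cap C\subseteq C(\Sigma',\epsilon')$. Exchanging the two seeds shows that $T\cap C(\Sigma',\epsilon')$ lies in a single cell of $\Sigma$, which must be $C$.

(3) Using Lemma~\ref{lem:chart}, send $\xi\in\square_\tau$ to the point with $x_i=\xi_i$ for all $i$ and $x_k'=0$ for $k\in I(\tau)$. This makes sense because $P_k(\xi)=0$ for $k\in I(\tau)$. These maps agree on common faces and embed $K$ in $C$.

The stars of the faces of $K$ form an open cover of $C$. A nonempty intersection of stars is the star of the intersection of their cubes. Each star is contractible by Lemma~\ref{lem:star}. So is $K\cap\St(\tau)$, which deformation retracts to $\square_\tau$ by moving $\xi_i$ linearly to $\tau_i$ for each $i\notin I(\tau)$. The inclusion $K\to C$ is thus a homotopy equivalence over every intersection of sets in the cover. It is therefore a homotopy equivalence~\cite[Propositions 4G.1 and 4G.2]{Hat}. Now apply Lemma~\ref{lem:cover}.

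(4) If $\tilde K$ is finite, then $1=\chi(\tilde K)=|\pi_1(K)|\,\chi(K)$. So $K=\tilde K$ is contractible. If $\tilde K$ is infinite, then so is $\pi_1(K)$.

(5) By Lemma~\ref{lem:star}, $C$ is a smooth manifold. Its universal cover $\tilde C$ contains $\tilde K$ as the preimage of $K$. For a cube $c$ of $\tilde K$ lying over $\square_\tau$, let $\St(c)$ be the lift of $\St(\tau)$ containing $c$, and let $S_c\subseteq\St(c)$ be the lift of $S_\tau$. The sets $S_c$ partition $\tilde C$, and $\St(c)$ is the union of the $S_{c'}$ over the faces $c'$ of $c$. Hence $N(L):=\bigcup_{c\in L}S_c$ is open for every subcomplex $L$ of $\tilde K$.

Suppose that an elementary collapse takes $L$ to $L'$ by removing $c$ and its facet $c'$. Let $c$ lie over $\square_\tau$, and let $c'$ lie over its facet $\xi_k=\delta$, where $\delta=\pm1$. Then $N(L)\setminus N(L')=S_c\cup S_{c'}$ is closed in $N(L)$. In the coordinates of Lemma~\ref{lem:star} on $\St(c)$, it is the half-space
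\[
\{\delta x_k\ge0,\quad x_j=0\text{ for }j\in I(\tau)\setminus\{k\}\}.
\]
By Lemma~\ref{lem:engulf}, if $N(L')$ is an open ball then so is $N(L)$. Since $N(L_0)$ is an orthant, every $N(L_n)$ is an open ball. Their union $\tilde C$ is an open ball by Brown's theorem.
\end{proof}

\begin{remark}
The criterion in (4) is a finite check. If $K=\tilde K$, then $|D|\le2^r$. So $C$ is contractible if and only if no reduced word of length $2^r$ is legal for $\epsilon$.
\end{remark}

\begin{remark}
Two examples of type $A_3$ without frozen variables show the limits of the theorem. For the path, the star of $(0,-1,0)$ is homeomorphic to $\{x_1z_1=x_3z_3\}$, a cone over a torus. So (5) needs a rank hypothesis. For the oriented triangle, the six nonconstant sign vectors form a hexagon. Their cell is homotopy equivalent to a circle, while the component of $V^\times$ containing it is contractible by Corollary~\ref{cor:finite}. So for seeds with oriented cycles, the theorem describes the components of $V_\Sigma$, and in general not those of $V^\times$.
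\end{remark}

\section{Seeds all of whose cells are balls}\label{sec:class}

We now determine when the conclusion of Williams and Yan holds for every sign vector. For $m\ge6$, let $E_m$ be the tree consisting of a central vertex and three arms with $1$, $2$ and $m-4$ vertices.

\begin{theorem}\label{thm:class}
Suppose that every connected component of $\Gamma$ is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a path $k_1,\dots,k_m$, listed from a suitable end, with $b_{k_ik_{i+1}}$ odd for all $i<m$;
\item a tree $D_m$ with $m\ge4$, or $E_m$ with $m\ge6$, on which all nonzero $b_{jk}$ are odd.
\end{enumerate}
Then every cell of $\Sigma$ is contractible, and is an open ball if $\tB$ has full rank. Conversely, if $\tB$ has full rank modulo $2$ and every cell of $\Sigma$ is contractible, then $\Gamma$ has this form.
\end{theorem}

\begin{corollary}\label{cor:finite}
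If $\A$ has finite type, then every connected component of $V^\times$ is contractible. If in addition $\tB$ has full rank, then every component is an open ball of dimension $s$.
\end{corollary}

\begin{proof}
By~\cite{FZ2}, some seed has the property that the numbers $-|b_{jk}|$ are the off-diagonal entries of a Cartan matrix of finite type. This seed is acyclic. Types $A,B,C,F,G$ fall under (i), and types $D,E$ under (ii).
\end{proof}

For example, all components are balls for $3\times3$ matrices, and for the cones over the Grassmannians $\mathrm{Gr}_{2,n}$, $\mathrm{Gr}_{3,6}$, $\mathrm{Gr}_{3,7}$ and $\mathrm{Gr}_{3,8}$. The counts of signed seeds in~\cite{WY} show that these examples have full rank modulo $2$.

\subsection{Admissible words}
Say that $j$ \emph{acts on} $k$ if $b_{jk}$ is odd. Equivalently, changing $\epsilon_j$ changes whether $k$ is balanced.

\begin{definition}
A word is \emph{admissible} if, between any two consecutive occurrences of a letter $k$, there is at least one neighbor of $k$, and the number of letters acting on $k$ is even.
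\end{definition}

Every legal reduced word is admissible. Conversely, suppose that $\tB$ has full rank modulo $2$. Then the set of unbalanced indices of $\epsilon$ can be prescribed arbitrarily. Given an admissible word, we can thus choose $\epsilon$ so that each letter is unbalanced at its first occurrence, and the word is then legal. By Theorem~\ref{thm:main}, Theorem~\ref{thm:class} follows from the next two lemmas.

\begin{lemma}
In cases \textup{(i)} and \textup{(ii)}, admissible words have bounded length.
\end{lemma}

\begin{proof}
In case (i), number the path $1,\dots,m$ so that $k-1$ acts on $k$. We claim that there is a letter $k+1$ between any two consecutive occurrences of $k$. If not, the number of letters $k-1$ between them is even and positive. This is impossible for $k=1$, and for $k>1$ it contradicts the claim for $k-1$. It follows that $m$ occurs at most once, and that $k$ occurs at most $m-k+1$ times.

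In case (ii), any two occurrences of $k$ are separated by at least two occurrences of neighbors of $k$. This property is preserved by commutations, and it excludes factors $kk$ and $kjk$. By Tits' solution of the word problem, the word is a minimal expression in the simply-laced Coxeter group of $\Gamma$, and all minimal expressions of that element differ by commutations. Such elements are called \emph{fully commutative}. Stembridge~\cite{Ste} proved that the Coxeter groups $D_m$ and $E_m$ have finitely many of them, for every $m$.
\end{proof}

\subsection{Infinite admissible words}
The words that we use for trees come from the full heaps over affine Dynkin diagrams; see~\cite{Gre}.

\begin{lemma}
If $\Gamma$ is connected and has no infinite admissible word, then it has the form \textup{(i)} or \textup{(ii)}.
\end{lemma}

\begin{proof}
An admissible word on an induced subgraph is admissible on $\Gamma$. Write $w^\infty$ for the infinite repetition of $w$. If neither endpoint of an edge $jk$ acts on the other, then $(jk)^\infty$ is admissible. So each edge is either \emph{two-way}, meaning that each endpoint acts on the other, or \emph{one-way}. If $j$ acts on $k$ along a one-way edge, call $k$ an \emph{outlet} of $j$, and call $j$ an \emph{inlet} of $k$.

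Let $P=p_1\cdots p_m$, with $m\ge1$, be a path of two-way edges, and let $\bar P$ be its reversal. In each of the following two configurations, assume that the vertices involved are distinct and span no further edges. The definition shows directly that the stated word is admissible, so neither configuration occurs.
\begin{itemize}
\item[(A)] Each of $a,b$ is either a single outlet, or a word of two neighbors which act on the vertex to which they are attached. Here $a$ is attached to $p_1$ and $b$ to $p_m$. The word is $(aPb\bar P)^\infty$.
\item[(B)] Either $a=a'$ is an inlet of $p_1$, or $a\ne a'$ are both joined to $p_1$ by two-way edges. The same holds for $b,b'$ and $p_m$. The word is $(aPb\,a'Pb')^\infty$.
\end{itemize}

\textbf{Step 1: $\Gamma$ is a tree.} Suppose that there is a chordless cycle, of length $n$. If all of its edges are two-way, going around it forever gives an admissible word. Otherwise, consider the $2$-adic valuation of $d_j$. It is constant along two-way edges and drops strictly from a vertex to an outlet. So the one-way edges cut the cycle into at least two paths. A path $P$ of largest valuation has outlets at both ends, and a path $P'$ of smallest valuation has inlets at both ends.

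If the complement of $P$ in the cycle is one vertex $c$, then $(cPc\bar P)^\infty$ is admissible. If the complement of $P'$ is one vertex $c$, then $(cP')^\infty$ is admissible. If either complement has at least three vertices, we obtain (A) or (B). Hence $P$ and $P'$ both have $n-2$ vertices. They are disjoint, so $n\le4$.

If $n=3$, all edges are one-way, and we may assume that $1$ acts on $2$ and $3$, and that $2$ acts on $3$. Then $(312321)^\infty$ is admissible. If $n=4$, we may assume that $12$ and $34$ are two-way edges, that $3$ is an outlet of $1$, and that $4$ is an outlet of $2$. Then $(13124234)^\infty$ is admissible. So there is no cycle.

\textbf{Step 2: paths.} If $\Gamma$ is a path, then (A) and (B) show that consecutive one-way edges point in the same direction. This is case (i).

\textbf{Step 3: a branched tree has only two-way edges.} Let $c$ have degree at least three. By (A) and (B) with $P=c$, it has at most one outlet and at most one inlet. If it has an outlet, then two other neighbors act on $c$, which gives (A). If it has an inlet and no outlet, we get (B). So all edges at $c$ are two-way. If there were a one-way edge elsewhere, we could take one closest to $c$ and let $P$ be the path joining it to $c$. With two further neighbors of $c$, this would give (A) or (B).

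\textbf{Step 4: the shape of a branched tree.} By (A), there is only one branch vertex, and it has degree three. It remains to exclude the affine diagrams $\tilde E_6$ and $\tilde E_7$, whose arms have $(2,2,2)$ and $(1,3,3)$ vertices. A three-armed tree containing neither of them is $D_m$ or $E_m$.

Label the vertices of either affine diagram by the simple roots $\alpha_1,\alpha_2,\dots$ and the lowest root $\alpha_0$ of the finite root system. These roots satisfy a linear relation with positive coefficients. Let $\lambda$ lie in the Weyl orbit of a nonzero minuscule weight, so that $(\lambda,\alpha)\in\{-1,0,1\}$ for all roots $\alpha$. The relation shows that $(\lambda,\alpha_k)=1$ for some $k$. Record $k$, replace $\lambda$ by its reflection $\lambda-\alpha_k$, and repeat forever. Between consecutive records of $k$, the number $(\lambda,\alpha_k)$ rises from $-1$ to $1$. So exactly two occurrences of neighbors of $k$ are recorded in between, and the word is admissible.
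\end{proof}

\section{Sign regions for quivers}\label{sec:quivers}

We turn to the second way of dropping the balancing condition.

\begin{definition}
For any function $\sigma:\Xcal\to\{-1,1\}$, the \emph{sign region} of $\sigma$ is
\[
V^\sigma_{>0}:=\{v\in V(\R)\mid\sigma(x)x(v)>0\text{ for all }x\in\Xcal\}.
\]
It has a \emph{finite test} if it is defined by finitely many of these inequalities.
\end{definition}

When $\sigma$ comes from a signed seed, this is the signed cell of~\cite{WY}. The next theorem characterizes finite type by the unrestricted validity of each half of the theorem of Williams and Yan.

\begin{theorem}\label{thm:quiver}
Suppose that the top $r\times r$ part of $\tB$ is skew-symmetric, and that $\tB$ has full rank modulo $2$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\A$ has finite type;
\item every nonempty sign region has a finite test;
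\item every nonempty sign region is open.
\end{enumerate}
If $\Gamma$ is connected and $r\ge3$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item for every subset of every extended cluster which contains the frozen variables, each connected component of the locus where the variables of this subset are nonzero is an open ball.
\end{enumerate}
\end{theorem}

By invariance of domain, a sign region which is not open is not an $s$-dimensional open ball. We first treat the recurrence which governs a multiple arrow.

\begin{lemma}\label{lem:dyn}
Let $b\ge3$. Let $S$ be the set of pairs $(t_0,t_1)$ for which the sequence defined by $t_{m-1}t_{m+1}=1-t_m^b$ stays in $(0,1)$ for all $m\ge0$. Then $S$ has empty interior, but is not contained in a countable union of algebraic curves.
\end{lemma}

\begin{proof}
Take such a sequence, let $m\ge2$, and put $t=\min(t_{m-1},t_{m+1})$. Since $t_{m\pm2}<1$, the recurrence gives $1-t^b<t_m$. Hence $t^2\le1-t_m^b\le b(1-t_m)<bt^b$, and so $\beta:=\liminf t_m$ is positive. With $\gamma:=\limsup t_m$, the recurrence gives
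\begin{equation}\label{eq:lim}
\gamma^b+\beta^2\le1\le\beta^b+\gamma^2 .
\end{equation}
By Bernoulli's inequality, $\beta^2\le1-\gamma^b\le\frac b2(1-\gamma^2)\le\frac b2\beta^b$. Thus $b\beta^{b-2}\ge2$, and $t^b-t^2$ is strictly increasing on $[\beta,1]$. Now~\eqref{eq:lim} forces $\gamma=\beta$. So the sequence converges to the unique $p\in(0,1)$ with $p^2+p^b=1$. Bernoulli's inequality is strict at $p$, which gives $bp^{b-2}>2$.

The derivative of the birational map $\varphi(t_0,t_1)=(t_1,t_2)$ at $(p,p)$ has determinant $1$ and trace $-bp^{b-2}$. So this fixed point is a saddle, and its local stable manifold is a real analytic arc $\Lambda$ with $\varphi(\Lambda)\subseteq\Lambda$. We have $\Lambda\subseteq S\subseteq\bigcup_n\varphi^{-n}(\Lambda)$, so $S$ has empty interior.

If $\Lambda$ lay in a countable union of algebraic curves, then by analyticity it would lie in a single irreducible one. The map $\varphi$ would take this curve birationally to itself. The rational functions $t_0,t_1,t_2$ on the curve would then have the same degree $d>0$. But $t_1^b=1-t_0t_2$ gives $bd\le2d$, a contradiction.
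\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
Clearly (a) implies (b), and (b) implies (c). Suppose that (a) fails. By~\cite{FZ2}, some seed has a multiple arrow between mutable vertices. We may assume that $b_{12}=-b$ with $b\ge2$. Mutate alternately at $1$ and $2$, starting with $1$. Put $a_0=-1/\hy_2$. For $m\ge1$, let $-a_m$ be the ratio $\hy$ at the vertex of the $m$th mutation, just before that mutation. By~\eqref{eq:y},
\[
a_{m-1}a_{m+1}=(1-a_m)^b .
\]
Each $a_m$ and each $1-a_m$ is a Laurent monomial in cluster variables, so its sign is constant on every sign region.

By the rank hypothesis, there is an orthant on which $a_0,a_1>0$. The map $\pi=(a_0,a_1)$ from this orthant to $\R_{>0}^2$ is a linear surjection in logarithmic coordinates. For a cluster variable $x$, consider the pairs $a$ such that $x$ vanishes on all of $\pi^{-1}(a)$. They form a semialgebraic set with empty interior, which lies in an algebraic curve. Call $a$ \emph{generic} if it avoids these countably many curves. Over a generic pair there is a point at which no cluster variable vanishes, and this point lies in a sign region.

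If $b\ge3$, Lemma~\ref{lem:dyn} gives a generic pair $(t_0^b,t_1^b)$ with $(t_0,t_1)\in S$. All $a_m$ lie in $(0,1)$ throughout the resulting sign region. Since $\pi$ is open and $S$ has empty interior, this region is not open.

If $b=2$, consider the open set of pairs for which $a_0+a_1-1=2\sqrt{a_0a_1}\cos\theta$ with $0<\theta<\pi/2$. There $a_m=\sin^2(\alpha+m\theta)/\sin^2\theta$ for some $\alpha$. If $\theta$ is an irrational angle, then by equidistribution the set $\{m\mid a_m<1\}$ has density $2\theta/\pi$. The level sets of $\theta$ lie in algebraic curves. So there is a generic pair with irrational angle, and each of its neighborhoods contains a generic pair with a different irrational angle. Again we obtain a sign region which is not open. Thus (c) implies (a).

Assume (a), and let $J$ index the variables outside the subset in (d). The seed $\Sigma^J$ has finite type and full rank. Mutations in $J$ do not change the locus in question, so we may assume that $J$ is acyclic. Then (d) follows from Lemma~\ref{lem:acyclic} and Corollary~\ref{cor:finite}.

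Finally, suppose that (a) fails, that $\Gamma$ is connected, and that $r\ge3$. We claim that some seed has a nonzero even entry $b_{jk}$ with $j,k\in[r]$. Suppose not, and take a connected subquiver on three mutable vertices which contains a multiple arrow. If it is a triangle, mutate at a vertex with one incoming and one outgoing edge. The opposite multiplicity becomes even, and hence zero. So we may assume that the subquiver is a path with multiplicities $e$ and $f$. It is not of type $A_3$, so we may take $e\ge3$. Orient the path linearly by a mutation at an endpoint. Mutate at its middle vertex, and then at the other end of the edge of multiplicity $e$. This produces the multiplicity $f(e^2-1)$, which is even and nonzero. The claim follows.

For $J=\{j,k\}$, the word $(jk)^\infty$ is admissible. By Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:main}, condition (d) fails.
\end{proof}

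\section{Sign regions and Mn\"ev universality}\label{sec:univ}

Williams and Yan contrast their signed cells with realization spaces of oriented matroids, which can have arbitrary topology by Mn\"ev's theorem~\cite{Mn}. One might hope that fixing the signs of all cluster variables is enough to exclude such behavior. This fails even when there are finitely many of them.

\begin{theorem}\label{thm:univ}
Let $\Omega\subseteq\R^n$ be defined by finitely many strict polynomial inequalities with integer coefficients. Then some cluster algebra of type $D_4\times\dots\times D_4$ has a sign region homeomorphic to $\Omega\times\R^d$ for some $d$. In particular, every finite simplicial complex is homotopy equivalent to a sign region of finite type.
\end{theorem}

We first describe one factor. Let $\lambda_1,\lambda_2,\lambda_3$ be Laurent monomials in the frozen variables. Take mutable variables $x_0,x_1,x_2,x_3$, and the exchange matrix of type $D_4$ determined by
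\[
\hy_0=(x_1x_2x_3)^{-1},\qquad \hy_i=\lambda_ix_0\quad(i=1,2,3).
\]

\begin{lemma}\label{lem:gadget}
Let the frozen variables be positive, and consider either of the conditions
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\lambda_1,\lambda_2,\lambda_3$ satisfy the strict triangle inequalities;
\item $\sqrt{\lambda_1}+\sqrt{\lambda_2}<\sqrt{\lambda_3}$.
\end{enumerate}
There are signs for the $16$ mutable cluster variables such that projection to the frozen variables makes the sign region a trivial $\R^4$-bundle over the set defined by this condition.
\end{lemma}

\begin{proof}
Write $y_i=\hy_i$. Put $a_i=1+y_i$ for $i=1,2,3$, and $a_S=\prod_{i\in S}a_i$ for $S\subseteq\{1,2,3\}$. Each cluster variable is a Laurent monomial in the initial extended cluster times its $F$-polynomial evaluated at $y$~\cite[Corollary 6.3]{FZ4}. Mutation at $i\ne 0$ gives the $F$-polynomial $a_i$. Mutation at the elements of $S$ and then at $0$ gives $1+y_0a_S$. The sequence $1,2,3,0,1,2,3,0$ gives
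\[
\frac{\prod_{|S|=2}(1+y_0a_S)+y_0y_1y_2y_3}{1+y_0a_1a_2a_3}=1+y_0(a_1+a_2+a_3-1)+y_0^2a_1a_2a_3 .
\]
This accounts for all $12$ noninitial variables.

Require $x_1,x_2>0>x_3$, and put $\rho=|x_0|$ and $z=-1/y_0$. Once the sign of $x_0$ is fixed, $(\rho,z,x_1,x_2)$ are positive coordinates on each fiber of the orthant. Prescribing the remaining signs amounts to prescribing the signs of the $a_i$, of the $z-a_S$, and of
\[
G:=z^2-(a_1+a_2+a_3-1)z+a_1a_2a_3=(z-a_3)(z-a_1a_2)+zy_1y_2 .
\]

(1) Take $x_0<0$, so that $a_i=1-\lambda_i\rho$. Require $a_i>0$, $z<a_S$ for $|S|\le1$, $z>a_S$ for $|S|\ge2$, and $G>0$. These conditions are symmetric, so to describe a fiber we may assume that $\lambda_3$ is largest. Apart from $G>0$, they then say that $a_3>0$ and $a_1a_2<z<a_3$. We have
\[
a_1a_2<a_3\iff \rho<\frac{\lambda_1+\lambda_2-\lambda_3}{\lambda_1\lambda_2}.
\]
This bound is positive exactly under the triangle inequalities. It implies $a_3>0$, because $(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)\ge0$. The condition $G>0$ is automatic. Indeed, $\delta=a_3-a_1a_2$ is at most both $a_1(1-a_2)$ and $a_2(1-a_1)$. So $zy_1y_2>\delta^2$, while $(z-a_3)(z-a_1a_2)\ge-\delta^2/4$.

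(2) Take $x_0>0$, so that $a_i=1+\lambda_i\rho>1$. Require $z>a_S$ if $3\notin S$, $z<a_S$ if $3\in S$, and $G<0$. This says that $a_1a_2<z<a_3$ and $G<0$. Any positive roots of $G$ lie between $a_1a_2$ and $a_3$. By the discriminant, the allowed values of $z$ therefore form a nonempty interval exactly when $\sqrt{a_3}>\sqrt{a_1a_2}+\sqrt{y_1y_2}$. After squaring and simplifying, this becomes
\[
\sqrt{\lambda_3}>\sqrt{\lambda_1(1+\lambda_2\rho)}+\sqrt{\lambda_2(1+\lambda_1\rho)} .
\]
As a function of $\rho$, the right side increases strictly from $\sqrt{\lambda_1}+\sqrt{\lambda_2}$ to infinity.

In both cases the image of the sign region is the stated set. Over it, $\rho$ and then $z$ range over nonempty open intervals with continuous endpoints, and $x_1,x_2>0$ are free. Rescaling these intervals trivializes the bundle.
\end{proof}

The rest of the proof breaks polynomial inequalities into elementary ones, in the manner of~\cite{Mn,Sh}.

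\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Write each coordinate of $\R^n$ as a difference of two positive variables. This replaces $\Omega$ by a set homeomorphic to $\Omega\times\R^n$. After moving terms and adding $1$ to both sides, each inequality compares two nonempty sums of monomials with coefficient $1$, where repetitions are allowed. Let $m,m'$ denote monomials and $P,Q$ sums of monomials. Apply the following replacements, each with a new positive variable $w$.
\begin{itemize}
\item Replace $P+m+m'<Q$ by $P+w<Q$ and the elementary condition $m+m'<w$. Then $w$ ranges over $(m+m',\,Q-P)$.
\item Replace $P<Q+m+m'$ by $P<Q+w$ and the elementary condition that $m,m',w$ satisfy the strict triangle inequalities. Then $w$ ranges over $(\max(|m-m'|,P-Q),\,m+m')$.
\item Replace $m<m'$ by the elementary condition $m+w<m'$. Then $w$ ranges over $(0,\,m'-m)$.
\end{itemize}
Each interval is nonempty exactly when the replaced inequality holds. So each step multiplies the solution set by $\R$, up to homeomorphism. After finitely many steps only elementary conditions remain. Each of them is a condition from Lemma~\ref{lem:gadget}, where for $m+m'<m''$ we take $(\lambda_1,\lambda_2,\lambda_3)=(m^2,m'^2,m''^2)$.

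Take all the positive variables as frozen variables, and attach one copy of $D_4$ for each elementary condition. The mutable cluster variables are those of the separate copies. Give them the signs from Lemma~\ref{lem:gadget}. The resulting sign region is homeomorphic to the product of the solution set and a Euclidean space. The last assertion follows from the standard fact that every finite simplicial complex is homotopy equivalent to some $\Omega$ as in the statement.
\end{proof}

The exchange matrices in this construction need not have full rank, because the copies of $D_4$ share frozen variables. Neither~\cite[Theorem 4.13]{WY} nor the contractibility in Corollary~\ref{cor:finite} assumes full rank, so both apply to these cluster algebras. We leave the following case open.

\begin{question}\label{q:open}
If $\A$ has finite type and $\tB$ has full rank, is every nonempty sign region an open ball? In particular, does this hold in types $F_4$, $E_6$, $E_7$ and $E_8$?
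\end{question}

\end{document}
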